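\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bmo}{{B\!M\!O}}
\newcommand{\rbmo}{{R\!B\!M\!O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Poisson averages and the $T(1)$ theorem]
{Poisson averages and the $T(1)$ theorem for non doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a Radon measure $\mu$ on $\R^d$ gives mass at most $Cr^n$ to every
ball of radius $r$. We give a short proof that a weakly bounded $n$-dimensional
Calder\'on-Zygmund operator $T$ with $T(1),T^*(1)\in\bmo_\rho(\mu)$ is bounded on
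$L^2(\mu)$. Means over cubes are replaced by the quotient of the Poisson
integrals of $f\mu$ and $\mu$. For this quotient, Green's formula yields an exact
Littlewood-Paley identity, a Carleson embedding and a John-Nirenberg inequality.
The proof needs no dyadic lattices, random or otherwise, no doubling cubes and no
stopping times.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on-Zygmund theory was first developed for doubling measures. It has been
known since the late 1990's that much of it requires only an upper bound for the
mass of balls. In this paper $\mu$ is a non zero Radon measure on $\R^d$ such
that, for some $0<n\leq d$,
\begin{equation}\label{growth}
\mu(B(x,r))\leq C_0\,r^n\qquad\mbox{for $x\in\supp(\mu)$, $r>0$.}
\end{equation}
After multiplying $C_0$ by $2^n$, this holds for every $x\in\R^d$.

The $T(1)$ theorem of David and Journ\'e \cite{DJ} was extended to these measures
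by Nazarov, Treil and Volberg \cite{NTV1}, \cite{NTV3}, who introduced random
dyadic lattices and good and bad cubes. The case of the Cauchy integral was found
independently by Tolsa \cite{To1}. In \cite{To3} Tolsa gave a proof of the general
theorem without randomization. It rests on generations of doubling cubes adapted
to $\mu$, on an approximate reproducing formula that has to be inverted, and on
the space $\rbmo(\mu)$ of \cite{To2}. The probabilistic proof was later
streamlined, by means of dyadic representation formulas, by Volberg \cite{Vo} and
by Grau de la Herr\'an and Hyt\"onen \cite{GH}. These two papers start from the
testing condition $\|T\chi_Q\|^2_{L^2(\mu)}\leq C\mu(Q)$ and its dual, which are
a priori stronger than the hypotheses of \cite{To3}.

Our aim is to prove the theorem, under the hypotheses of \cite{To3}, with none of
this machinery. The hypotheses control an integral over a cube $Q$ by the mass of
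a dilate of $Q$, which may be much larger than $\mu(Q)$. This loss disappears if
one averages against the Poisson kernel $p_w$, $w\in\R^{d+1}_+$, because that
kernel decays only polynomially. So we work with
$$Af(w)=\frac{\int f\,p_w\,d\mu}{\int p_w\,d\mu}.$$
This is a quotient of harmonic functions, and Green's formula gives for it an
exact Littlewood-Paley identity, whatever the geometry of $\mu$. The associated
reproducing formula has smooth kernels, so there are no boundaries of dyadic
cubes to stay away from.

We recall the definitions needed for the statement. All functions are real
valued. A cube is closed, has sides parallel to the axes and is centered at a
point of $\supp(\mu)$. We write $\rho Q$ for its concentric dilate and $m_Qf$ for
the $\mu$-mean of $f$ on $Q$.

\begin{definition}\label{defcz}
A function $k$ on $\R^d\times\R^d$ is a Calder\'on-Zygmund (CZ) kernel if
$|k(x,z)|\leq C_1|x-z|^{-n}$ for $x\neq z$ and, for some $0<\delta\leq1$,
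$$|k(x,z)-k(x',z)|+|k(z,x)-k(z,x')|\leq C_2\,\frac{|x-x'|^\delta}{|x-z|^{n+\delta}}
\qquad\mbox{if $|x-x'|\leq|x-z|/2$.}$$
The truncations of the associated operator $T$ are
$$T_\ve f(x)=\int_{|x-z|>\ve}k(x,z)\,f(z)\,d\mu(z),\qquad\ve>0,$$
and $T_\ve^*$ is defined in the same way with the kernel $k(z,x)$.
\end{definition}

The function $T_\ve(1)$ has its usual meaning, modulo constants: if $B=B(x_0,r)$
and $r\geq2\ve$, then for $x\in B(x_0,r/2)$
\begin{equation}\label{deft1}
T_\ve(1)(x)=T_\ve\chi_B(x)+\int_{\R^d\setminus B}\bigl(k(x,z)-k(x_0,z)\bigr)\,d\mu(z)+c_B.
\end{equation}

\begin{definition}
Let $\rho>1$. A function $f\in L^1_{loc}(\mu)$ is in $\bmo_\rho(\mu)$ if
$\int_Q|f-m_Qf|\,d\mu\leq C\mu(\rho Q)$ for all cubes $Q$. The operator $T$ is
weakly bounded if $|\langle T_\ve\chi_Q,\chi_Q\rangle|\leq C\mu(\rho Q)$ for all
cubes $Q$ and all $\ve>0$.
\end{definition}

Both conditions become weaker as $\rho$ grows, so we may use the same $\rho$ in
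the two of them. The following is Theorem 1.3 of \cite{To3}.

\begin{theorem}\label{t1}
Let $\mu$ satisfy \eqref{growth} and let $T$ be associated to a CZ kernel.
Suppose that $T$ is weakly bounded and that, for some $\rho>1$, the functions
$T_\ve(1)$ and $T_\ve^*(1)$ are in $\bmo_\rho(\mu)$ uniformly in $\ve>0$. Then
the operators $T_\ve$ are bounded on $L^2(\mu)$ uniformly in $\ve>0$.
\end{theorem}

The only results that we quote are the $L^2(\mu)$ boundedness of the centered
maximal operator and two textbook representation theorems for harmonic and
superharmonic functions. The $L^p$ square function estimates of \cite{To3} are
not needed, and we do not reprove them. Our method is Euclidean, and we make no
claim about the extensions that the dyadic method also gives, such as $T(b)$
theorems \cite{NTV3} or rougher kernels \cite{GH}.

Several ingredients have classical origins. Quotients of harmonic functions are
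Doob's $h$-harmonic functions \cite{Do}. The treatment of $\bmo$ through Poisson
variances and Green's formula goes back to Garsia, see \cite[Chapter VI]{Ga}. Our
Carleson embedding is a version of Uchiyama's lemma (see \cite{PTW}), proved with
the Bellman function of Nazarov and Treil \cite{NT}; Bellman functions of Poisson
extensions of weights appear in \cite{NTV2}. The comparison of $T$ with
paraproducts, scale by scale, follows the pattern of Coifman and Meyer \cite{CM},
and the kernel estimates are in the spirit of Lemari\'e \cite{Le}. The choice of
a cube with small boundary in Lemma \ref{testing} is a standard device of non
doubling analysis. What seems to be new is the use of $Af$ as a Littlewood-Paley
decomposition for the non doubling $T(1)$ theorem.

The paper is arranged as follows. Section \ref{secrep} contains the reproducing
formula and Section \ref{secpara} the estimate of the paraproduct. In both,
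\eqref{growth} serves only to make the Poisson integral of $\mu$ finite. Theorem
\ref{t1} is proved in Section \ref{sect1}.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, where $C$ depends only on
$d,n,\delta,\rho$ and the constants in the hypotheses of Theorem \ref{t1}. The
notation $X\approx Y$ means $X\lesssim Y\lesssim X$.

\section{An exact reproducing formula}\label{secrep}

\subsection{Poisson averages}

For $w=(y,t)\in\R^{d+1}_+$ and $x\in\R^d$, set $|x-w|=(|x-y|^2+t^2)^{1/2}$. The
Poisson kernel is
$$p_w(x)=p_t(x-y)=\frac{c_d\,t}{|x-w|^{d+1}},\qquad \int p_t(x-y)\,dy=1.$$
Recall that $p_s*p_s=p_{2s}\leq2p_s$, that $p_w(x)\approx p_w(z)$ if
$|x-z|\leq t$, and that
\begin{equation}\label{gradp}
t\,|\nabla_wp_w(x)|+t\,|\nabla_xp_w(x)|+t^2\,|\nabla_x\nabla_wp_w(x)|\lesssim p_w(x).
\end{equation}
Put
$$h(w)=\int p_w\,d\mu,\qquad d\nu_w=\frac{p_w\,d\mu}{h(w)}.$$
The function $h$ is finite by \eqref{growth}, positive and harmonic, and $\nu_w$
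is a probability measure. For $f\in L^2(\mu)+L^\infty(\mu)$ we define
$$Af(w)=\int f\,d\nu_w,\qquad Vf=A(f^2)-(Af)^2,\qquad Df(w)=\sqrt2\,t\,\nabla Af(w).$$
Thus $Vf(w)=\min_{c\in\R}\int|f-c|^2\,d\nu_w$. We have
$Df(w)=h(w)^{-1}\int f\,q_w\,d\mu$, where
$q_w=\sqrt2\,t\,\bigl(\nabla_wp_w-p_w\nabla h(w)/h(w)\bigr)$. By \eqref{gradp},
$t|\nabla h|\lesssim h$, and so
\begin{equation}\label{sizeq}
|q_w(x)|+t\,|\nabla_xq_w(x)|\lesssim p_w(x).
\end{equation}
Since $D1=0$, it follows that
\begin{equation}\label{osc}
|Df(w)|\lesssim\inf_{c\in\R}\int|f-c|\,d\nu_w\leq Vf(w)^{1/2}.
\end{equation}

For scalar or vector valued functions on $\R^d$ we use the norms
$$\|a\|_t^2=\int|a(y)|^2\,h(y,t)\,dy,$$
with inner products $\langle\cdot,\cdot\rangle_t$. Let $\HH$ be the Hilbert space
of functions $a:\R^{d+1}_+\to\R^{d+1}$ with
$$\|a\|_\HH^2=\int_0^\infty\|a_t\|_t^2\,\frac{dt}t<\infty,\qquad a_t=a(\cdot,t).$$
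We also write $A_tf=Af(\cdot,t)$ and $D_tf=Df(\cdot,t)$. By Jensen's inequality
and \eqref{osc},
$$\|A_tf\|_t\leq\|f\|_{L^2(\mu)},\qquad\|D_tf\|_t\lesssim\|f\|_{L^2(\mu)}.$$
With respect to these norms, the adjoint operators are
$$A_t^*a=p_t*a,\qquad D_t^*a(x)=\int a(y)\cdot q_{(y,t)}(x)\,dy.$$

\subsection{Green's formula}

For $F\geq0$ on $\R^{d+1}_+$, let $G[F]$ be its Green potential for $-\Delta$. The
Green function at $(y',\tau)$, $(y,t)$ equals
$\frac12\int_{|\tau-t|}^{\tau+t}p_s(y-y')\,ds$. Hence
\begin{equation}\label{plane}
\int G[F](y',\tau)\,dy'=\iint\min(\tau,t)\,F(y,t)\,dy\,dt.
\end{equation}
We use the following theorems of Riesz and Herglotz, see
\cite[Chapters 1 and 4]{AG}.
\begin{itemize}
\item[(R)] If $v\geq0$ is smooth and superharmonic on $\R^{d+1}_+$, then
$v=G[-\Delta v]+v_0$, where $v_0\geq0$ is harmonic.
\item[(H)] Every harmonic function $v_0\geq0$ on $\R^{d+1}_+$ can be written in a
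unique way as $\int p_w\,d\sigma+ct$, where $\sigma\geq0$ is a measure on $\R^d$
and $c\geq0$.
\end{itemize}
By the uniqueness in (H), an inequality between two such functions implies the
same inequality between their measures and between their constants.

\begin{lemma}\label{green}
Let $m=2$ and $f\in L^2(\mu)+L^\infty(\mu)$, or $m=4$ and $f\in L^\infty(\mu)$.
Then
$$h\,\bigl(A(f^m)-(Af)^m\bigr)=m(m-1)\,G\bigl[(Af)^{m-2}\,|\nabla Af|^2\,h\bigr].$$
\end{lemma}

\begin{proof}
Call $v$ the left hand side, which is non negative by Jensen's inequality. As $h$
and $hAf$ are harmonic, $h\,\Delta Af+2\nabla h\cdot\nabla Af=0$. The function
$hA(f^m)$ is harmonic too, so the chain rule gives
\begin{equation}\label{lapl}
-\Delta v=m(m-1)\,(Af)^{m-2}\,|\nabla Af|^2\,h.
\end{equation}
It remains to see that the function $v_0$ in (R) vanishes. If $l$ is a tangent
line of the convex function $u\mapsto u^m$, then $(Af)^m\geq l(Af)=A(l(f))$, and
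so
$$0\leq v_0(w)\leq v(w)\leq\int p_w\,\bigl(f^m-l(f)\bigr)\,d\mu.$$
By (H), $v_0=\int p_w\,d\sigma$ with $0\leq\sigma\leq(f^m-l(f))\,\mu$. The infimum
of $f^m-l(f)$ over the tangents at rational points is $0$. Thus $\sigma=0$.
\end{proof}

Let $L^2_0(\mu)$ be the closure in $L^2(\mu)$ of the bounded, compactly supported
functions with integral zero. Its orthogonal complement consists of the constants
that belong to $L^2(\mu)$. In particular $L^2_0(\mu)=L^2(\mu)$ if $\mu$ is
infinite.

\begin{theorem}\label{lp}
The operator $D:L^2(\mu)\to\HH$ is an isometry on $L^2_0(\mu)$ and vanishes on
its orthogonal complement. In particular, $D^*Df=f$ for $f\in L^2_0(\mu)$.
\end{theorem}

\begin{proof}
Integrate the identity of Lemma \ref{green}, with $m=2$, over the plane at height
$\tau$. By \eqref{plane},
$$\|f\|_{L^2(\mu)}^2-\|A_\tau f\|_\tau^2=2\iint\min(\tau,t)\,|\nabla Af|^2\,h\,dy\,dt.$$
The right hand side increases to $\|Df\|_\HH^2$ as $\tau\to\infty$. So we have to
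show that $\|A_\tau f\|_\tau\to0$ for $f\in L^2_0(\mu)$. Since the $A_\tau$ are
contractions, we may assume that $f$ is bounded, has integral zero and is
supported on a ball $B=B(x_0,r)$ with $\mu(B)>0$. If $w=(y,\tau)$ and
$\tau\geq r$, then $|p_w-p_w(x_0)|\lesssim(r/\tau)\,p_w(x_0)$ on $B$, and
$h(w)\gtrsim\mu(B)\,p_w(x_0)$. Therefore
$$\|A_\tau f\|_\tau^2\leq\|f\|_{L^1(\mu)}\,\sup_y|A_\tau f(y)|
\lesssim\frac{r\,\|f\|_{L^1(\mu)}^2}{\tau\,\mu(B)}\longrightarrow0.\qedhere$$
\end{proof}

\subsection{Regularity}

The next lemma says that the functions $A_s^*a$ and $D_s^*a$ oscillate little at
scales below $s$.

\begin{lemma}\label{regu}
Let $\|a\|_s<\infty$, let $\vphi=A_s^*a$ or $\vphi=D_s^*a$, and put
$\Phi=p_s*|a|$. Then:
\begin{itemize}
\item[(a)] $\|\Phi\|_{L^2(\mu)}\leq\|a\|_s$ and, for $0<\gamma\leq1$ and all
$x,z\in\R^d$,
$$|\vphi(x)-\vphi(z)|\lesssim\Bigl(\frac{|x-z|}s\Bigr)^\gamma\bigl(\Phi(x)+\Phi(z)\bigr).$$
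\item[(b)] If $t\leq s$, then
$\displaystyle\int V\vphi(y,t)\,h(y,t)\,dy\lesssim\frac ts\,\|a\|_s^2$.
\end{itemize}
As a consequence, $\|A_sD_t^*\|=\|D_tA_s^*\|\lesssim(t/s)^{1/2}$ for $t\leq s$.
\end{lemma}

\begin{proof}
{\bf (a)} We have $\Phi^2\leq p_s*|a|^2$ and $\int p_s*|a|^2\,d\mu=\|a\|_s^2$. By
\eqref{gradp} and \eqref{sizeq}, $|\vphi|+s|\nabla\vphi|\lesssim\Phi$. Moreover
$\Phi(x)\approx\Phi(z)$ if $|x-z|\leq s$, and then
\begin{equation}\label{lip}
|\vphi(x)-\vphi(z)|\lesssim\frac{|x-z|}s\,\Phi(x).
\end{equation}
For $|x-z|>s$ we just use $|\vphi|\lesssim\Phi$.

\smallskip\noindent
{\bf (b)} The integral is at most
$\iint|\vphi(x)-\vphi(y)|^2\,p_t(x-y)\,dy\,d\mu(x)$. The region $|x-y|\leq s$
contributes $O(t/s)\,\|\Phi\|^2_{L^2(\mu)}$, by \eqref{lip} and because
$\int_{|u|\leq s}|u|^2p_t(u)\,du\lesssim ts$. In the region $|x-y|>s$ we have
$p_t(x-y)\lesssim(t/s)\,p_s(x-y)$, so its contribution is at most a constant times
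$$\frac ts\int\bigl(\Phi^2+p_s*\Phi^2\bigr)\,d\mu
\leq\frac ts\int(p_s+p_{2s})*|a|^2\,d\mu\leq\frac{3t}s\,\|a\|_s^2.$$

The last assertion follows from (b) and \eqref{osc}.
\end{proof}

\section{The paraproduct estimate}\label{secpara}

In our setting the paraproduct with symbol $b$ is $f\mapsto D^*\bigl((Af)\,Db\bigr)$.
The following lemma contains both its boundedness and the John-Nirenberg
inequality that we need. The assumption $b\in L^\infty(\mu)$ is only qualitative.

\begin{lemma}\label{para}
Let $b\in L^\infty(\mu)$ and suppose that $\int|b-Ab(w)|\,d\nu_w\leq\Lambda$ for
all $w$. Then $Vb\leq24\Lambda^2$ and
$$\|(Af)\,Db\|_\HH^2\leq96\,\Lambda^2\,\|f\|_{L^2(\mu)}^2\qquad\mbox{for $f\in L^2(\mu)$.}$$
\end{lemma}

\begin{proof}
Let $N=\sup Vb<\infty$. We may assume $N>0$, since otherwise $b$ is constant.
First we show that, for $f\in L^2(\mu)+L^\infty(\mu)$,
\begin{equation}\label{carl}
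G\bigl[(Af)^2\,|\nabla Ab|^2\,h\bigr]\leq2N\,h\,A(f^2).
\end{equation}
Set $u=hAf$ and $v=h\,(N+Vb)$. Then $u$ is harmonic, $Nh\leq v\leq2Nh$, and
$-\Delta v=2|\nabla Ab|^2h$ by \eqref{lapl}. Thus
$$\Delta\Bigl(\frac{u^2}v\Bigr)=2v\,\Bigl|\nabla\frac uv\Bigr|^2-\frac{u^2}{v^2}\,\Delta v
\geq\frac{(Af)^2\,|\nabla Ab|^2\,h}{2N^2}.$$
Also $u^2/v\leq hA(f^2)/N$, and the latter function is harmonic. So
$W=hA(f^2)/N-u^2/v$ is non negative and superharmonic. By (R),
$G[-\Delta W]\leq W\leq hA(f^2)/N$, which gives \eqref{carl}.

Now we estimate $N$. Fix $w$ and take $f=b-Ab(w)$, so that $Af(w)=0$ and
$\nabla Af=\nabla Ab$. Lemma \ref{green} with $m=4$ and \eqref{carl} yield
$\int f^4\,d\nu_w\leq24N\int f^2\,d\nu_w$. By H\"older's inequality,
$$\Bigl(\int f^2\,d\nu_w\Bigr)^3\leq\Bigl(\int|f|\,d\nu_w\Bigr)^2\int f^4\,d\nu_w
\leq24\,\Lambda^2N\int f^2\,d\nu_w.$$
That is, $Vb(w)^2\leq24\Lambda^2N$. Taking the supremum over $w$, we get
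$N\leq24\Lambda^2$.

Finally, for $f\in L^2(\mu)$, integrate \eqref{carl} over the plane at height
$\tau$ and let $\tau\to\infty$. By \eqref{plane},
$\|(Af)\,Db\|_\HH^2\leq4N\|f\|_{L^2(\mu)}^2$.
\end{proof}

\section{The $T(1)$ theorem}\label{sect1}

\subsection{The main steps}

From now on the hypotheses of Theorem \ref{t1} are in force. Let
$$MF(x)=\sup_{r>0}\,r^{-n}\int_{B(x,r)}|F|\,d\mu.$$
By \eqref{growth}, $M1\lesssim1$ and $M$ is dominated by the centered maximal
operator of $\mu$. Hence $M$ is bounded on $L^2(\mu)$, see \cite[Chapter 2]{Ma}.
Splitting into dyadic annuli, for each fixed $\alpha>0$ and $F\geq0$ we have
\begin{equation}\label{annuli}
r^{-\alpha}\!\int_{|x-z|\leq r}\frac{F(z)\,d\mu(z)}{|x-z|^{n-\alpha}}
+r^\alpha\!\int_{|x-z|>r}\frac{F(z)\,d\mu(z)}{|x-z|^{n+\alpha}}\lesssim MF(x).
\end{equation}
In the same way, $\int_{r<|x-z|\leq r'}|x-z|^{-n}\,d\mu(z)\lesssim\log(2r'/r)$ for
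$r'\geq r$. We will use this last bound without comment.

It is convenient to truncate the kernel at both ends. Let $\theta$ be $0$ on
$[0,1]$, $1$ on $[2,\infty)$ and affine on $[1,2]$. For $0<2\ve<R$, set
$$K(x,z)=\eta(|x-z|)\,k(x,z),\qquad\eta(u)=\theta(u/\ve)-\theta(u/R).$$
Since $0\leq\eta\leq1$ and $|\eta'(u)|\leq2/u$, this is a CZ kernel with constants
independent of $\ve$ and $R$. Let $U$ be the integral operator with kernel $K$
with respect to $\mu$. As $K$ is bounded and vanishes for $|x-z|\geq2R$, the
operator $U$ is bounded on $L^2(\mu)$ and $L^\infty(\mu)$, with norms that may
depend on $\ve$ and $R$. For $f\in L^2(\mu)$, the limit of $Uf(x)$ as
$R\to\infty$ exists and differs from $T_\ve f(x)$ by $O(Mf(x))$. So, by Fatou's
lemma, it is enough to prove that $\|U\|_{L^2(\mu)\to L^2(\mu)}\lesssim1$.

Put $b=U1\in L^\infty(\mu)$ and, for $w=(y,t)$,
$$K_w(z)=K(y,z)\,\chi_{\{|y-z|>t\}},\qquad\kappa(w)=\int K_w\,d\mu.$$
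The theorem will follow from two lemmas. Since the hypotheses are symmetric, both
are also valid for $U^*$ and $U^*1$.

\begin{lemma}\label{bmo}
For all $w$ we have $\int|b-\kappa(w)|^2\,d\nu_w\lesssim1$. Consequently
$|Db|\lesssim1$, and $\|(Af)\,Db\|_\HH\lesssim\|f\|_{L^2(\mu)}$ for
$f\in L^2(\mu)$.
\end{lemma}

\begin{lemma}\label{key}
Let $\gamma=\delta/5$. If $t\leq s$ and $\vphi=D_s^*a$, then
$$\|D_tU\vphi-(A_t\vphi)\,D_tb\|_t\lesssim(t/s)^\gamma\,\|a\|_s.$$
\end{lemma}

They are proved in Subsections \ref{secbmo} and \ref{seckey}.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $a,a'\in\HH$ vanishing for $t$ outside a compact subinterval of
$(0,\infty)$, and let $f=D^*a=\int_0^\infty D_s^*a_s\,ds/s$. Then
$$\langle UD^*a,D^*a'\rangle=\iint\langle UD_s^*a_s,\,D_t^*a'_t\rangle\,\frac{ds}s\,\frac{dt}t,$$
and the integral converges absolutely. Consider the part where $s\geq t$. For all
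$s,t>0$ we set
$$E_{t,s}=\chi_{\{s\geq t\}}\,D_tUD_s^*a_s-(A_tD_s^*a_s)\,D_tb.$$
Since $\int_0^\infty A_tD_s^*a_s\,ds/s=A_tf$, this part equals
\begin{equation}\label{split}
\langle(Af)\,Db,\,a'\rangle_\HH+\iint\langle E_{t,s},\,a'_t\rangle_t\,\frac{ds}s\,\frac{dt}t.
\end{equation}
The first term is $O(\|a\|_\HH\|a'\|_\HH)$, by Lemma \ref{bmo} and because
$\|f\|_{L^2(\mu)}\leq\|a\|_\HH$. For the second one we have
$$\|E_{t,s}\|_t\lesssim\min(s/t,\,t/s)^\gamma\,\|a_s\|_s.$$
Indeed, for $s\geq t$ this is Lemma \ref{key}, and for $s<t$ it follows from
$|Db|\lesssim1$ and the last assertion of Lemma \ref{regu}. As
$\int_0^\infty\min(s/t,t/s)^\gamma\,ds/s=2/\gamma$, the Cauchy-Schwarz inequality
shows that the second term in \eqref{split} is $O(\|a\|_\HH\|a'\|_\HH)$ too. The
part where $s<t$ is estimated in the same way, with $U^*$ in place of $U$ and the
roles of $a$ and $a'$ exchanged. Therefore
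$$|\langle UD^*a,D^*a'\rangle|\lesssim\|a\|_\HH\,\|a'\|_\HH.$$
Since $U$ is bounded, this extends by density to all $a,a'\in\HH$. Choosing
$a=Df$ and $a'=Dg$ and using Theorem \ref{lp}, we obtain
$$|\langle Uf,g\rangle|\lesssim\|f\|_{L^2(\mu)}\,\|g\|_{L^2(\mu)}
\qquad\mbox{for $f,g\in L^2_0(\mu)$.}$$

If $\mu$ is infinite, the proof is complete. If $\mu$ is finite, it remains to
bound $U$ and $U^*$ on the constants. For $t>2R$ we have $\kappa(y,t)=0$, so Lemma
\ref{bmo} reads $\int b^2\,p_w\,d\mu\lesssim\int p_w\,d\mu$. Integrating in $y$
gives $\|U1\|_{L^2(\mu)}^2\lesssim\mu(\R^d)$, and the same holds for $U^*1$.
\end{proof}

\subsection{The proof of Lemma \ref{bmo}}\label{secbmo}

Let
$$\beta_r(x)=\int_{|x-z|\leq r}K(x,z)\,d\mu(z).$$
The next lemma is the only place where weak boundedness and the $\bmo_\rho(\mu)$
condition are used.

\begin{lemma}\label{testing}
Let $\lambda=1+\rho\sqrt d$. For all $y\in\R^d$ and $r>0$,
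$$\int_{B(y,r)}|\beta_r|\,d\mu\lesssim\mu(B(y,\lambda r)).$$
\end{lemma}

\begin{proof}
Put $\ell=\min(r,R)$ and $g(x)=\int_{\ve<|x-z|\leq\ell}k(x,z)\,d\mu(z)$. Then
$\beta_r=g+O(1)$, so it is enough to estimate $g$. We may assume $\ell>\ve$, since
otherwise $g=0$. We claim that, for any cube $Q$ of side length $\ell$,
\begin{equation}\label{cube}
\int_Q|g|\,d\mu\lesssim\mu(2\rho Q).
\end{equation}

Let $x_0$ be the center of $Q$, and apply \eqref{deft1} with
$B=B(x_0,2\sqrt d\,\ell)$. For $x\in2Q$ the integral in \eqref{deft1} is $O(1)$,
and $B(x,\ell)\subset B\subset B(x,3\sqrt d\,\ell)$. Thus $T_\ve(1)=g+c_B+O(1)$ on
$2Q$. For $1\leq u\leq2$, the $\bmo_\rho(\mu)$ condition then gives
$$\int_{uQ}|g-m_{uQ}\,g|\,d\mu\lesssim\mu(2\rho Q).$$
On the other hand,
$$\Bigl|\int_{uQ}g\,d\mu\Bigr|\lesssim|\langle T_\ve\chi_{uQ},\chi_{uQ}\rangle|+\mu(uQ)+L(u),$$
where the term $\mu(uQ)$ accounts for the pairs $x,z\in uQ$ with $|x-z|>\ell$, and
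$$L(u)=\int_{x\in uQ}\int_{z\notin uQ,\ |x-z|\leq\ell}\frac{d\mu(z)\,d\mu(x)}{|x-z|^n}.$$
For fixed $x$ and $z$, the set of those $u$ for which $x\in uQ$ and $z\notin uQ$
has length at most $2|x-z|/\ell$. So \eqref{annuli}, with $\alpha=1$ and $F=1$,
gives $\int_1^2L(u)\,du\lesssim\mu(2Q)$. We choose $u$ with $L(u)\lesssim\mu(2Q)$,
and \eqref{cube} follows from weak boundedness.

Now take a maximal set of points of $B(y,r)\cap\supp(\mu)$ with mutual distances
at least $\ell/2$. The cubes $Q$ of side length $\ell$ centered at these points
cover $B(y,r)\cap\supp(\mu)$. The cubes $2\rho Q$ have bounded overlap and lie in
$B(y,\lambda r)$. Summing \eqref{cube} over them proves the lemma.
\end{proof}

Next we compare $K(x,\cdot)$ with $K_w$. Let $w=(y,t)$, $x\in\R^d$ and $r=|x-w|$,
so that $r\geq t$ and $r\geq|x-y|$. If $|x-z|>2r$, then $|y-z|>t$ and
$K_w(z)=K(y,z)$. If $|x-z|\leq2r$, then $|y-z|\leq3r$. Hence
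\begin{equation}\label{compare}
\bigl|K(x,z)\,\chi_{\{|x-z|>2r\}}-K_w(z)\bigr|\lesssim
\frac{r^\delta\,\chi_{\{|x-z|>2r\}}}{|x-z|^{n+\delta}}
+\frac{\chi_{\{t<|y-z|\leq3r\}}}{|y-z|^n}.
\end{equation}
The last term leads to the operator
$$I_wF(x)=\int_{t<|y-z|\leq3|x-w|}\frac{F(z)}{|y-z|^n}\,d\mu(z).$$

\begin{lemma}\label{hardy}
If $0\leq\alpha\leq1/2$ and $F\geq0$, then
$$\int|x-w|^\alpha\,I_wF(x)\,d\nu_w(x)\lesssim\int|z-w|^\alpha\,F(z)\,d\nu_w(z).$$
\end{lemma}

\begin{proof}
Let $|y-z|>t$, so that $|y-z|\approx|z-w|$. Since $n+\alpha\leq d+1/2$, the growth
condition and a splitting into dyadic annuli give
$$\frac1{|y-z|^n}\int_{|x-w|\geq|y-z|/3}|x-w|^\alpha\,p_w(x)\,d\mu(x)
\lesssim\frac{t}{|y-z|^{d+1-\alpha}}\approx|z-w|^\alpha\,p_w(z).$$
Multiply by $F(z)/h(w)$, integrate in $z$ and apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bmo}]
Integrating \eqref{compare} in $z$, we get
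$$|b(x)-\kappa(w)|\lesssim|\beta_{2|x-w|}(x)|+1+I_w1(x).$$
By Lemma \ref{hardy}, $\int I_w1\,d\nu_w\lesssim1$. For the first term, let
$r_j=2^{j+2}t$, $j\geq0$. The sets $\{x:r_j/4\leq|x-w|<r_j/2\}$ cover $\R^d$. The
$j$th one is contained in $B(y,r_j)$, and on it $p_w(x)\approx t\,r_j^{-d-1}$ and
$\beta_{2|x-w|}(x)=\beta_{r_j}(x)+O(1)$. By Lemma \ref{testing},
\begin{align*}
\int|\beta_{2|x-w|}(x)|\,p_w(x)\,d\mu(x)&\lesssim\sum_{j\geq0}\frac{t\,\mu(B(y,\lambda r_j))}{r_j^{d+1}}\\
&=\int\sum_{j\geq0:\,\lambda r_j\geq|x-y|}\frac t{r_j^{d+1}}\,d\mu(x)\lesssim h(w).
\end{align*}
Thus $\int|b-\kappa(w)|\,d\nu_w\lesssim1$. In particular
$|Ab(w)-\kappa(w)|\lesssim1$, and Lemma \ref{para} applies with
$\Lambda\lesssim1$. It gives the bound for $(Af)\,Db$, and also
$$\int|b-\kappa(w)|^2\,d\nu_w=Vb(w)+|Ab(w)-\kappa(w)|^2\lesssim1.$$
The bound for $Db$ follows from \eqref{osc}.
\end{proof}

\subsection{The proof of Lemma \ref{key}}\label{seckey}

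Fix $w=(y,t)$ and write $m=A\vphi(w)$. The quantity to be estimated is
$$E(w):=DU\vphi(w)-m\,Db(w)=D\bigl(U(\vphi-m)\bigr)(w).$$
Let $c=\int K_w\,(\vphi-m)\,d\mu$. Then
\begin{align*}
U(\vphi-m)(x)-c&=\int\bigl(K(x,z)-K_w(z)\bigr)\,(\vphi(z)-m)\,d\mu(z)\\
&=(\vphi(x)-m)\,(b(x)-\kappa(w))+J_w(x),
\end{align*}
where
$$J_w(x)=\int\bigl(K(x,z)-K_w(z)\bigr)\,(\vphi(z)-\vphi(x))\,d\mu(z).$$
By \eqref{osc}, the Cauchy-Schwarz inequality and Lemma \ref{bmo},
\begin{equation}\label{two}
|E(w)|\lesssim V\vphi(w)^{1/2}+\int|J_w|\,d\nu_w.
\end{equation}
By Lemma \ref{regu}(b), the first term has norm $O((t/s)^{1/2}\|a\|_s)$ with
respect to $\|\cdot\|_t$, which is better than required.

We turn to $J_w$. Let $\Phi=p_s*|a|$, $\Psi=\Phi+M\Phi$ and $r=|x-w|$. By
\eqref{compare} and the size of $K$,
$$|K(x,z)-K_w(z)|\lesssim\frac{\chi_{\{|x-z|\leq2r\}}}{|x-z|^n}
+\frac{r^\delta\,\chi_{\{|x-z|>2r\}}}{|x-z|^{n+\delta}}
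+\frac{\chi_{\{t<|y-z|\leq3r\}}}{|y-z|^n}.$$
We multiply this by the bound for $|\vphi(z)-\vphi(x)|$ in Lemma \ref{regu}(a) and
integrate in $z$. For the first two terms we use \eqref{annuli}, with
$\alpha=\gamma$ and $\alpha=\delta-\gamma$ respectively. In the third one
$|x-z|\leq4r$. The result is
$$|J_w(x)|\lesssim(r/s)^\gamma\,\bigl(\Psi(x)+\Phi(x)\,I_w1(x)+I_w\Phi(x)\bigr).$$
Here $I_w1(x)\lesssim\log(6r/t)\lesssim(r/t)^\gamma$, and the last term is handled
by Lemma \ref{hardy} with $\alpha=\gamma$. Since $r\geq t$, we obtain
$$\int|J_w|\,d\nu_w\lesssim\Bigl(\frac ts\Bigr)^\gamma
\int\Bigl(\frac{|x-w|}t\Bigr)^{2\gamma}\,\Psi(x)\,d\nu_w(x).$$
By Jensen's inequality, it follows that
$$\int\Bigl(\int|J_w|\,d\nu_w\Bigr)^2h(w)\,dy\lesssim\Bigl(\frac ts\Bigr)^{2\gamma}
\int\Psi(x)^2\int\Bigl(\frac{|x-w|}t\Bigr)^{4\gamma}p_w(x)\,dy\,d\mu(x).$$
The inner integral is a constant independent of $x$ and $t$, and it is finite
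because $4\gamma<1$. Finally,
$\|\Psi\|_{L^2(\mu)}\lesssim\|\Phi\|_{L^2(\mu)}\leq\|a\|_s$. Together with
\eqref{two}, this gives $\|E(\cdot,t)\|_t\lesssim(t/s)^\gamma\|a\|_s$.
\qed

\end{document}
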